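\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{Problem}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fL}{\mathfrak L}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Grad}{Grad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\avg}{avg}
\numberwithin{equation}{section}

\title[Compact and bounded extensions]{Compact and bounded extensions of Banach spaces without the bounded approximation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct separable Banach spaces $X,Y$ with the approximation property such that $\Ext(X,Y)=0$ and $\Ext_\fK(X,Y)\neq0$, where $\Ext_\fK$ is the first derived functor of the ideal of compact operators. We prove that this cannot happen, in any degree, if $Y$ or $X^*$ is an Asplund space. We also show that $\Ext_\fK(c_0,\ell_1)=\Ext(c_0,\ell_1)$, so that no extension of $c_0$ by $\ell_1$ is singular.
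\end{abstract}

\maketitle

\section{Introduction}

\subsection{Purpose}
Let $K$ be a subspace of $\ell_1$ and suppose that every operator from $K$ into a Banach space $Y$ extends to $\ell_1$. Must every compact operator $K\to Y$ have a compact extension? With $X=\ell_1/K$, this asks whether $\Ext(X,Y)=0$ implies $\Ext_\fK(X,Y)=0$. Here $\Ext^n_\fK$ are the derived functors of the ideal of compact operators, studied by Cabello S\'anchez, Castillo, Salguero-Alarc\'on and Trejo-Arroyo. Their comparison theorem \cite[Theorem 4.7]{CCST} has two parts:
\begin{itemize}
\item[(A)] $\Ext(X,Y)=0$ implies $\Ext_\fK(X,Y)=0$, provided $Y$ has the bounded approximation property (BAP).
\item[(B)] The converse holds provided $Y$ is complemented in its bidual and one of $X,Y$ has the BAP.
\end{itemize}
They leave open whether an approximation hypothesis is needed in (A). Our purpose is to answer that question. It cannot be omitted in general, but it can be omitted for large classes of spaces, and in particular whenever one of the two spaces is reflexive.

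\subsection{Summary}
Section 2 collects the facts we take from the literature.

Section 3 contains the positive results. Implication (A) holds in every degree as soon as $Y$ or $X^*$ is Asplund or has the BAP. For the same spaces, (B) needs no further approximation hypothesis if $\Ext_\fK$ vanishes in two consecutive degrees. When $Y$ is reflexive, the BAP of $X$ in (B) can be weakened to the compact approximation property, with no bound.

Section 4 contains the main result, Theorem \ref{thm:main}: there are spaces with $\Ext^n(X,Y)=0$ for all $n\geq1$ and $\Ext_\fK(X,Y)\neq 0$. The space $X$ is an $\ell_1$-sum of finite-dimensional spaces, and $Y$ can be taken either separable with the approximation property, or a dual space. So the BAP of $Y$ in (A) can be neither weakened to the approximation property nor transferred to $X$.

Section 5 shows that the natural map $\Ext_\fK(c_0,\ell_1)\to\Ext(c_0,\ell_1)$ is bijective. This solves Problems 1, 2 and 3 of \cite{CCST}. Section 6 answers Problem 4 of that paper and states what we have not decided, namely whether (B) holds with no approximation hypothesis at all.

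\subsection{Notational conventions}
Scalars are real; the examples pass to complex scalars by complexification. We write $\fL(X,Y)$ and $\fK(X,Y)$ for the spaces of bounded and of compact operators. An \emph{ultrasummand} is a space complemented in its bidual. A space is \emph{Asplund} if its dual has the Radon--Nikod\'ym property. Reflexive spaces and spaces with separable dual are Asplund. Our terminology for approximation properties is that of \cite{Cas}. The average over a finite set is denoted by $\avg$.

\section{Background}

\subsection{The two families of functors}
Given $X$ and $Y$, put $K_0=X$, $Q_0=Y$ and choose exact sequences
\[
0\to K_n\to P_n\xrightarrow{\ q_n\ }K_{n-1}\to0,\qquad
0\to Q_{n-1}\to I_n\xrightarrow{\ \pi_n\ }Q_n\to0\qquad(n\geq1),
\]
where the $P_n$ are spaces $\ell_1(\Gamma)$, the $I_n$ are spaces $\ell_\infty(\Gamma)$, the embeddings are isometric and the quotient maps are metric surjections. Then
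\[
\Ext^n_\fK(X,Y)=\frac{\fK(K_n,Y)}{\fK(P_n,Y)|_{K_n}}=\frac{\fK(X,Q_n)}{\pi_n\,\fK(X,I_n)},
\]
independently of the choices made \cite[Section 3]{CCST}. The same formulas with $\fL$ in place of $\fK$ give $\Ext^n(X,Y)$. The inclusion $\fK\subset\fL$ induces the natural map $\Ext_\fK^n\to\Ext^n$. The index $n=1$ is usually omitted.

If one of these quotients is zero, the open mapping theorem provides extensions and liftings whose norms are at most a fixed multiple of the norm of the given operator. Conversely, an operator between Banach spaces is onto if the closure of the image of some ball contains the unit ball. We use both facts without comment.

\subsection{Two facts on approximation}
If $M^*$ has the $\lambda$-BAP, then there is a net of finite rank operators $R_\alpha$ on $M$, of norm at most $\lambda$, such that both $R_\alpha$ and $R_\alpha^*$ converge pointwise to the identity; see \cite[Section 3]{Cas}. This applies with $\lambda=1$ to $\ell_1(\Gamma)$ and $\ell_\infty(\Gamma)$.

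The second fact is due to Feder and Saphar \cite[Theorem 1]{FS}. Suppose that $F$ or $E^*$ is Asplund. Then every $\phi\in\fK(E,F)^*$ can be written as
\begin{equation}\label{eq:FS}
\phi(\tau)=\sum_{i}\langle e_i^{**},\tau^*f_i^*\rangle\qquad(e_i^{**}\in E^{**},\ f_i^*\in F^*),
\end{equation}
with $\sum_i\|e_i^{**}\|\|f_i^*\|$ as close to $\|\phi\|$ as desired.

\section{Comparing the two theories}

\subsection{Approximating in the middle}
Even if $X$ and $Y$ have no approximation property, the spaces in their resolutions do, and this can be exploited by taking convex combinations. The device is a familiar one. Kalton \cite{Kal} uses it in a similar way to show that spaces with separable dual are approximable by uniformly continuous maps.

\begin{lem}\label{lem:middle}
Let $A:E\to M$ and $B:M\to F$ be operators, where $M$ is $\ell_1(\Gamma)$ or $\ell_\infty(\Gamma)$, and let $\tau\in\fK(E,F)$. If $F$ or $E^*$ is Asplund, there is a net of finite rank contractions $R_\alpha$ on $M$, converging pointwise to the identity, such that
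\[
\limsup_\alpha\|BR_\alpha A-\tau\|\leq\|BA-\tau\|.
\]
\end{lem}

\begin{proof}
Fix $\eps>0$ and a finite subset of $M$. Let $\mathscr R$ be the convex set of finite rank contractions that move each point of this subset by less than $\eps$. We need $R\in\mathscr R$ with $\|BRA-\tau\|<\|BA-\tau\|+\eps$. If there is none, the Hahn--Banach theorem gives $\phi\in\fK(E,F)^*$ of norm one with
\[
\phi(BRA-\tau)\geq\|BA-\tau\|+\eps\qquad(R\in\mathscr R).
\]
Represent $\phi$ as in \eqref{eq:FS}, and let $R$ run through a net in $\mathscr R$ whose adjoints converge pointwise to the identity. The left-hand side tends to $\sum_i\langle e_i^{**},(BA-\tau)^*f_i^*\rangle$, which is at most $\|BA-\tau\|\sum_i\|e_i^{**}\|\|f_i^*\|$. This is a contradiction when the last sum is close enough to $1$.
\end{proof}

\begin{lem}\label{lem:nets}
\emph{(i)} Let $Y$ be Asplund or have the BAP. There is $\lambda$ such that every $T\in\fL(P_n,Y)$ with $T|_{K_n}$ compact is the pointwise limit of finite rank operators $T_\alpha$ with $\|T_\alpha\|\leq\lambda\|T\|$ and $\|(T_\alpha-T)|_{K_n}\|\to0$.

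\emph{(ii)} Let $X^*$ be Asplund or have the BAP. There is $\lambda$ such that every $L\in\fL(X,I_n)$ with $\pi_nL$ compact is the pointwise limit of finite rank operators $L_\alpha$ with $\|L_\alpha\|\leq\lambda\|L\|$ and $\|\pi_n(L_\alpha-L)\|\to0$.
\end{lem}

\begin{proof}
In the Asplund cases apply Lemma \ref{lem:middle} with $\tau=BA$ to $K_n\to P_n\to Y$ and to $X\to I_n\to Q_n$. In the other cases take $T_\alpha=R_\alpha T$ and $L_\alpha=LR_\alpha$, where $(R_\alpha)$ is a bounded net of finite rank operators converging pointwise to the identity of $Y$ or $X$, and in the second case the adjoints converge too.
\end{proof}

\subsection{Vanishing theorems}

\begin{thm}\label{thm:positive}
Suppose that one of the spaces $Y$, $X^*$ is Asplund or has the BAP, and let $n\geq1$.
\begin{itemize}
\item[(a)] If $\Ext^n(X,Y)=0$, then $\Ext^n_\fK(X,Y)=0$.
\item[(b)] If $Y$ is an ultrasummand and $\Ext^n_\fK(X,Y)=\Ext^{n+1}_\fK(X,Y)=0$, then $\Ext^n(X,Y)=0$.
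\end{itemize}
\end{thm}

\begin{proof}
Assume first that the hypothesis concerns $Y$.

(a) There is $c$ such that every $\tau$ in the unit ball of $\fK(K_n,Y)$ has an extension to $P_n$ of norm at most $c$. By Lemma \ref{lem:nets}(i), $\tau$ is a norm limit of restrictions of compact operators of norm at most $\lambda c$. Hence $\fK(P_n,Y)\to\fK(K_n,Y)$ is onto.

(b) Let $u\in\fL(K_n,Y)$. The operator $T=uq_{n+1}$ vanishes on $K_{n+1}$, so the net given by Lemma \ref{lem:nets}(i) satisfies $\|T_\alpha|_{K_{n+1}}\|\to0$. Since $\Ext_\fK^{n+1}(X,Y)=0$, there are $S_\alpha\in\fK(P_{n+1},Y)$ that agree with $T_\alpha$ on $K_{n+1}$ and satisfy $\|S_\alpha\|\to0$. Write $T_\alpha-S_\alpha=\tau_\alpha q_{n+1}$. The operators $\tau_\alpha$ are compact, uniformly bounded, and converge pointwise to $u$. Since $\Ext^n_\fK(X,Y)=0$, they have uniformly bounded extensions to $P_n$. A pointwise weak* cluster point of these, followed by a projection $Y^{**}\to Y$, extends $u$.

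Now assume that the hypothesis concerns $X^*$. Part (a) follows in the same way from Lemma \ref{lem:nets}(ii), with liftings in place of extensions.

For (b), regard $u\in\fL(X,Q_n)$ as an operator into $I_{n+1}$ and take $(L_\alpha)$ from Lemma \ref{lem:nets}(ii). Subtracting small compact liftings of $\pi_{n+1}L_\alpha$, we obtain a bounded net in $\fK(X,Q_n)$ that converges pointwise to $u$. Lift it boundedly to $I_n$ and take a cluster point. This gives $L:X\to I_n^{**}$ with $\pi_n^{**}L=u$.

It remains to return to $I_n$. Suppose $p:Q_{k-1}^{**}\to Q_{k-1}$ is a projection. A point of $I_k$ has the same distance to $Q_{k-1}$ as to $Q_{k-1}^{**}$. Hence $p$ and the identity of $I_k$ together define an operator on $Q_{k-1}^{**}+I_k\subset I_k^{**}$. By injectivity it extends to $\tilde p:I_k^{**}\to I_k$, which induces a projection $\bar p:Q_k^{**}\to Q_k$ with $\pi_k\tilde p=\bar p\,\pi_k^{**}$. Starting from $Q_0=Y$ we reach $k=n$, and then $\tilde pL$ lifts $u$.
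\end{proof}

\begin{cor}
Suppose that $Y$ is reflexive, or that $X$ is reflexive and $Y$ is an ultrasummand. Let $n\geq1$. Then $\Ext^k(X,Y)=0$ for all $k\geq n$ if and only if $\Ext_\fK^k(X,Y)=0$ for all $k\geq n$.
\end{cor}

In degree one, the assumption on $\Ext^2_\fK$ can be traded for an unbounded approximation property.

\begin{prop}\label{prop:cap}
Let $Y$ be an Asplund dual space and let $X$ have the compact approximation property. Then $\Ext(X,Y)=0$ if and only if $\Ext_\fK(X,Y)=0$.
\end{prop}

\begin{proof}
Only the ``if'' part needs proof. Suppose that compact operators $K\to Y$ extend to $P$ with constant $c$, and let $T\in\fL(P,Y)$. By Lemma \ref{lem:middle} with $\tau=0$, $T$ is a pointwise limit of finite rank operators $T_\alpha$ with $\limsup\|T_\alpha|_K\|\leq\|T|_K\|$. Extend each $T_\alpha|_K$ with constant $c$ and take a weak* cluster point. The result agrees with $T$ on $K$, so
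\begin{equation}\label{eq:closed}
\|T-Uq\|\leq c\|T|_K\|\quad\text{for some }U\in\fL(X,Y).
\end{equation}

Let $0\to Y\to I\to Q\to0$ be the adjoint of a projective presentation of a predual of $Y$. Given $L\in\fL(X,I)$ with $\|\pi L\|<1$, choose a contraction $L':P\to I$ with $\pi L'=\pi Lq$. Applying \eqref{eq:closed} to $T=Lq-L'$ gives $\|L-U\|\leq c+1$. Thus the map $\fL(X,I)\to\fL(X,Q)$ has closed range. It is the adjoint of an operator between projective tensor products, so its range is weak* closed. The range contains $\fK(X,Q)$, which is weak* dense because $X$ has the compact approximation property. So the map is onto.
\end{proof}

\section{Bounded extensions do not yield compact ones}

\begin{thm}\label{thm:main}
There exist an $\ell_1$-sum $X$ of a sequence of finite-dimensional spaces and a Banach space $Y$ such that
\[
\Ext^n(X,Y)=0\ \text{ for all }n\geq1,\qquad\text{but}\qquad\Ext_\fK(X,Y)\neq0.
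\]
One can take $Y$ to be a separable space with the approximation property. One can also take $Y$ to be a dual space.
\end{thm}

For our $X$, extending an operator amounts to finding a $Y$-valued flow with prescribed divergence on each graph of an expander sequence. The space $Y$ is assembled from renormings of $L_\infty$ of a Bernoulli shift. We shall find uniformly bounded flows on all the graphs. A relatively compact family of flows, however, would pass to the limit of the graphs, which is the Bernoulli shift itself, and there the equation has no solution of small norm.

By (A), these renormings must have large approximation constants. Renormings of $\ell_1$ with this feature were recently obtained by OpenAI \cite[Corollary 1.3]{OAI}, from randomly coloured graphs of large local girth, bump functions and an averaging argument. That result suggested where to look, and our lower estimate, Proposition \ref{prop:lower}, has the same ingredients. No result of \cite{OAI} is used in the proof. The main work here is the upper estimate, Proposition \ref{prop:upper}, which makes $\Ext(X,Y)$ vanish.

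\subsection{Expanders and the space $X$}
Let $G$ be the free group on $S=\{a,b\}$, with word length $|\cdot|$. If $G$ acts on a finite set $V$ and $\varphi$ maps $V$ into a space with norm $N$, put
\[
\Var_N\varphi=\avg_{v,v'\in V}N(\varphi(v)-\varphi(v')),\qquad
\Grad_N\varphi=\sum_{s\in S}\avg_{v\in V}N(\varphi(sv)-\varphi(v)).
\]
If $\varphi$ has mean zero, then $\avg_vN(\varphi(v))\leq\Var_N\varphi$.

Fix finite $G$-sets $V_n$ and a constant $C$ with these properties: $\sum_n|V_n|^{-1}<\infty$; each nontrivial element of $G$ acts without fixed points on $V_n$ for large $n$; and
\begin{equation}\label{eq:poincare}
\Var_{L_1}\varphi\leq C\Grad_{L_1}\varphi
\end{equation}
for every map $\varphi$ from some $V_n$ into an $L_1$-space. For instance, realize $a,b$ as $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ and let $V_n=SL_2(\mathbb Z/p_n\mathbb Z)$, where $p_n$ is the $n$-th odd prime. These Cayley graphs are expanders by Selberg's theorem; see \cite[Chapter 4]{Lub}. Edge expansion is \eqref{eq:poincare} for indicator functions. Integration over level sets gives it for scalar functions, and Fubini's theorem gives it in general.

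Define $\nabla:\ell_1(V_n)\to\ell_1(V_n\times S)$ by $\nabla\varphi(v,s)=\varphi(sv)-\varphi(v)$, and set
\[
P=\Big(\bigoplus_n\ell_1(V_n\times S)\Big)_{\ell_1},\qquad
K=\Big(\bigoplus_n\nabla\ell_1(V_n)\Big)_{\ell_1},\qquad X=P/K.
\]
For $\varphi$ of mean zero, $\|\varphi\|_1/C\leq\|\nabla\varphi\|_1\leq4\|\varphi\|_1$. So $K$ is isomorphic to a complemented subspace of $\ell_1$, and $\Ext^n(X,Y)=0$ for all $n\geq2$ and all $Y$.

The divergence of a flow $w:V_n\times S\to Y$ is $\dv w(v)=\sum_s\big(w(s^{-1}v,s)-w(v,s)\big)$. It satisfies
\[
\sum_v\varphi(v)\dv w(v)=\sum_{v,s}\nabla\varphi(v,s)\,w(v,s).
\]
Operators $\tau:K\to Y$ correspond to uniformly bounded sequences of mean zero functions $f_n:V_n\to Y$, through $\tau\nabla\varphi=\sum_v\varphi(v)f_n(v)$, and $\|\tau\|\leq C\sup_{n,v}\|f_n(v)\|$. Extensions of $\tau$ to $P$ correspond to uniformly bounded sequences of flows with $\dv w_n=f_n$. The norm of the extension is $\sup\|w_n(v,s)\|$, and it is compact exactly when the set of all the values $w_n(v,s)$ is relatively compact.

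Say that $Y$ \emph{has flows with constant $c$} if, for every $n$, each mean zero $f:V_n\to Y$ is the divergence of a flow $w$ with $\max\|w\|\leq c\max\|f\|$. This implies $\Ext(X,Y)=0$. For fixed $c$ the property passes to $c_0$-sums and $\ell_\infty$-sums, by solving in each coordinate.

\subsection{Transport norms on the Bernoulli shift}
Let $\Omega=\{-1,1\}^G$ carry the uniform product measure $m$. From now on $L_p$ means $L_p(\Omega,m)$. The group acts on points by $(\gamma x)_g=x_{\gamma^{-1}g}$ and on functions by $(\gamma h)(x)=h(\gamma^{-1}x)$. Let $\mathscr C$ be the space of functions that depend on finitely many coordinates. These can be evaluated at points, and an inequality between them that holds almost everywhere holds everywhere.

For $0<\eps\leq1$ and $h\in L_1$ define
\[
B_\eps=\{f\in L_\infty:\|f\|_\infty\leq1,\ \|sf-f\|_\infty\leq\eps\text{ for }s\in S\},\qquad
[h]_\eps=\sup_{f\in B_\eps}\int fh.
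\]
These norms increase with $\eps$ and satisfy $\frac\eps2\|h\|_1\leq[h]_\eps\leq\|h\|_1$ and
\begin{equation}\label{eq:move}
[\gamma h-h]_\eps\leq\eps|\gamma|\,\|h\|_1.
\end{equation}
Moreover $[h]_\eps$ is the infimum of $\|c\|_1+\eps\sum_s\|d_s\|_1$ over all decompositions $h=c+\sum_s(sd_s-d_s)$, since that infimum is a norm with dual ball $B_\eps$. By density, each $h\in\mathscr C$ has a decomposition
\begin{equation}\label{eq:decomp}
h=c+\sum_{s\in S}(sd_s-d_s),\qquad c,d_s\in\mathscr C,\qquad\|c\|_1+\eps\sum_s\|d_s\|_1\leq2[h]_\eps.
\end{equation}

Being torsion-free, $G$ permutes the nonconstant Walsh functions freely. Its representation on the mean zero part of $L_2$ is therefore a multiple of the regular one. As $G$ is not amenable, there is a constant $\kappa$ such that
\begin{equation}\label{eq:gap}
\Big\|f-\int f\Big\|_2\leq\kappa\eps\qquad(f\in B_\eps).
\end{equation}

\subsection{A quasilinear map}
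The next proposition is the heart of the proof. It moves each density by a bounded distance into a position that is almost unaffected by translating the density.

\begin{prop}\label{prop:theta}
For every $\eta>0$ there are $\delta\in(0,1]$ and a homogeneous map $\Theta:\mathscr C\to L_1$ such that, for all $h,k\in\mathscr C$ and $s\in S$,
\begin{enumerate}
\item $\|\Theta h\|_1\leq\|h\|_1$;
\item $\|\Theta(h+k)-\Theta h-\Theta k\|_1\leq\eta(\|h\|_1+\|k\|_1)$;
\item $\|\Theta(sh)-\Theta h\|_1\leq\eta\|h\|_1$;
\item $[\Theta h-h]_\delta\leq\eta\|h\|_1$.
\end{enumerate}
\end{prop}

A very concentrated density carries much information about the coordinates, and we move its mass towards the coordinates where that information lies. A density that is not concentrated is close to a constant by \eqref{eq:gap}. The principle that sparse parts of a Bernoulli shift behave amenably is known in other forms; see Chifan--Ioana \cite{CI} and, closest to our setting, Fr\k{a}czyk \cite{Fra}. We locate the information with a discrete version of F\"ollmer's drift, and bound the displacement with the usual proof that trees have property A.

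Let $t=(t_g)_{g\in G}$ be independent uniform labels in $[0,1]$, which we may assume distinct. Let $h\in\mathscr C$ be nonnegative and nonzero, and let $\E_h$ denote expectation for the probability $h\,dm/\|h\|_1$. Choose a finite $H\subset G$ containing the coordinates on which $h$ depends. For $g\in H$ and $h(x)>0$ put
\[
u^h_g(x,t)=\E_h\big[x_g\mid x_{g'}:\ g'\in H,\ t_{g'}<t_g\big],
\]
and put $u^h_g(x,t)=0$ in all other cases. The vector $u^h(x,t)\in\ell_2(G)$ does not change if $H$ is enlarged, because the additional coordinates are independent fair signs. We have
\begin{equation}\label{eq:drift}
u^{\gamma h}_{\gamma g}(\gamma x,\gamma t)=u^h_g(x,t),\qquad
\frac{h(x)}{\|h\|_1}=\prod_g(1+u^h_gx_g)\quad\text{if }h(x)>0.
\end{equation}

\begin{lem}\label{lem:entropy}
Fix $t$, and let $h,k\in\mathscr C$ be nonnegative and nonzero.
\begin{itemize}
\item[(i)] If $h\leq k$, then $\int h\,\|u^h-u^k\|_{\ell_2}\,dm\leq\|k\|_1$.
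\item[(ii)] If $\|h\|_1=1$, then $\int h^2\exp(-\|u^h\|_{\ell_2}^2)\,dm\leq1$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Put $r=\|h\|_1/\|k\|_1$. The ratio of $h/\|h\|_1$ to $k/\|k\|_1$ is at most $1/r$, so their relative entropy is at most $\log(1/r)$. By \eqref{eq:drift} this relative entropy equals
\[
\sum_g\E_h\log\frac{1+u_g^hx_g}{1+u^k_gx_g}.
\]
Conditionally on the earlier coordinates, the $g$-th term is the relative entropy of two signs with means $u^h_g$ and $u_g^k$. By Pinsker's inequality it is at least $\frac12(u^h_g-u^k_g)^2$. Hence $\E_h\|u^h-u^k\|^2\leq2\log(1/r)$, and the integral in (i) is at most $\|k\|_1\,r\sqrt{2\log(1/r)}\leq\|k\|_1$.

(ii) Under $\E_h$, the factor $(1+u_g^hx_g)/(1+(u^h_g)^2)$ has conditional mean one given the earlier coordinates. So the product of these factors has mean one. That product is at least $h\exp(-\|u^h\|^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:theta}]
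Let $M=12/\eta$ and fix an integer $R\geq2/\eta$. For $u\in\ell_2(G)$ define a probability $\zeta(u)$ on $G\cup\{\infty\}$ by
\[
\zeta_g(u)=\frac{u_g^2}{M^2+\|u\|^2},\qquad\zeta_\infty(u)=\frac{M^2}{M^2+\|u\|^2}.
\]
Normalizing the vector $(u,M)$ is a $1/M$-Lipschitz operation. Squaring the coordinates is $2$-Lipschitz from the unit sphere of $\ell_2$ into $\ell_1$. So $\zeta$ is $2/M$-Lipschitz into $\ell_1$.

For $g\in G$, let $g_{[i]}$ be the initial segment of length $\min(i,|g|)$ of the reduced word $g$. Let $\rho_g$ be the distribution of $g_{[i]}$ when $i$ is uniform in $\{1,\dots,R\}$, and let $\rho_\infty$ be the point mass at $\infty$. Then
\begin{equation}\label{eq:A}
\sum_{\gamma\in G}|\rho_{sg}(s\gamma)-\rho_g(\gamma)|\leq2/R\qquad(g\in G,\ s\in S\cup S^{-1}).
\end{equation}
Indeed, if $|sg|=|g|+1$ then $(sg)_{[i]}=s\,g_{[i-1]}$, and all but two terms cancel. The other case follows by replacing $(s,g)$ with $(s^{-1},sg)$.

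For nonzero $h\geq0$ in $\mathscr C$ define
\[
p^h(x)=\E_t\sum_{g\in G\cup\{\infty\}}\zeta_g(u^h(x,t))\,\rho_g .
\]
This is a probability on $\{\gamma:|\gamma|\leq R\}\cup\{\infty\}$, whose weights we denote by $p^h_\gamma(x)$. Set
\[
\Theta h=\sum_{|\gamma|\leq R}\gamma^{-1}(p^h_\gamma h)+\int p^h_\infty h\,dm,
\]
where the last term is a constant function. Put $\Theta0=0$, and $\Theta h=\Theta h^+-\Theta h^-$ for general $h$. The map is homogeneous and (1) is clear. It suffices to prove (3) and (4) for $h\geq0$ with $\|h\|_1=1$.

(2) If $0\leq h\leq k$ and $h\neq0$, Lemma \ref{lem:entropy}(i) gives $\int h\|p^h-p^k\|_{\ell_1}\leq2\|k\|_1/M$. Therefore, if $z=h_1+h_2+h_3$ with all $h_i\geq0$, then
\[
\|\Theta z-\Theta h_1-\Theta h_2-\Theta h_3\|_1\leq6\|z\|_1/M.
\]
For arbitrary $h,k$, apply this to both decompositions of
\[
z=(h+k)^++h^-+k^-=(h+k)^-+h^++k^+
\]
and subtract. Since $\|z\|_1\leq\|h\|_1+\|k\|_1$, we obtain (2).

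(3) By \eqref{eq:drift} and the invariance of the law of $t$, we have $p^{sh}_\infty(sx)=p^h_\infty(x)$ and
\[
p^{sh}_{s\gamma}(sx)=\E_t\sum_{g\in G}\zeta_g(u^h(x,t))\,\rho_{sg}(s\gamma).
\]
So the constant terms of $\Theta(sh)$ and $\Theta h$ agree. Indexing the sum in $\Theta(sh)$ by $s\gamma$, we find
\[
\Theta(sh)-\Theta h=\sum_{\gamma\in G}\gamma^{-1}\big((s^{-1}p^{sh}_{s\gamma}-p^h_\gamma)\,h\big).
\]
By \eqref{eq:A} this has norm at most $2/R\leq\eta$.

(4) Put $h_\infty=p^h_\infty h$, $\beta=\eta/8$ and $T=\beta^{-1}e^{M^2/\beta}$. Where $\|u^h\|^2\geq M^2/\beta$ we have $\zeta_\infty(u^h)\leq\beta$. Where $\|u^h\|^2<M^2/\beta$ and $h>T$ we have $h\leq\beta h^2\exp(-\|u^h\|^2)$. Lemma \ref{lem:entropy}(ii) thus gives $\int_{\{h>T\}}h_\infty\leq2\beta$. The restriction of $h_\infty$ to $\{h\leq T\}$ has $L_2$-norm at most $\sqrt T$. By \eqref{eq:gap}, for $f\in B_\delta$,
\[
\int f\Big(h_\infty-\int h_\infty\Big)=\int\Big(f-\int f\Big)h_\infty\leq4\beta+\kappa\delta\sqrt T.
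\]
Applying \eqref{eq:move} to the remaining terms gives $[h-\Theta h]_\delta\leq\eta/2+\delta(R+\kappa\sqrt T)$. This is at most $\eta$ for small $\delta$.
\end{proof}

\begin{cor}\label{cor:theta}
For all $\eps,\theta\in(0,1]$ there are $\delta\in(0,\eps]$ and $\Theta:\mathscr C\to L_1$ such that, for all $h,k\in\mathscr C$,
\[
\|\Theta h-\Theta k\|_1\leq2[h-k]_\eps+\theta(\|h\|_1+\|k\|_1),\qquad[\Theta h-h]_\delta\leq\theta\|h\|_1.
\]
\end{cor}

\begin{proof}
Use Proposition \ref{prop:theta} with $\eta=\theta\eps/27$, decreasing $\delta$ if necessary. Put $D=(\|h\|_1+\|k\|_1)/\eps$ and decompose $h-k$ as in \eqref{eq:decomp}. Then $\sum_s\|d_s\|_1\leq2D$, and $h=k+c+\sum_s(sd_s-d_s)$ is a sum of six terms whose norms add up to at most $5D$. Using (2) five times, and then (1) and (3),
\[
\|\Theta h-\Theta k\|_1\leq\|\Theta c\|_1+\sum_s\|\Theta(sd_s)-\Theta d_s\|_1+25\eta D\leq2[h-k]_\eps+27\eta D.\qedhere
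\]
\end{proof}

\subsection{Bounded flows}
We write $\Var_\eps$ and $\Grad_\eps$ when the norm is $[\cdot]_\eps$.

\begin{lem}\label{lem:scales}
For each $\eps\in(0,1]$ there is $\delta\in(0,\eps/2]$ such that, for all $n$ and all $\varphi:V_n\to L_1$,
\[
\Var_\delta\varphi\leq2C\Grad_\eps\varphi+\tfrac12\Var_\eps\varphi.
\]
\end{lem}

\begin{proof}
Let $\theta=1/(48C+16)$. Take $\delta$ and $\Theta$ from Corollary \ref{cor:theta}, with $\theta\eps$ in place of $\eps$. We may assume that $\varphi$ takes values in $\mathscr C$ and has mean zero. Then $A:=\avg_v[\varphi(v)]_\eps\leq\Var_\eps\varphi$.

Let $\psi(v)$ be the term $c$ in a decomposition \eqref{eq:decomp} of $\varphi(v)$ at scale $\eps$. Then
\[
\avg_v\|\psi(v)\|_1\leq2A,\qquad\avg_v[\varphi(v)-\psi(v)]_{\theta\eps}\leq2\theta A.
\]
Put $\chi=\Theta\circ\psi$. We get $\avg_v[\varphi(v)-\chi(v)]_\delta\leq4\theta A$ and
\[
\Grad_{L_1}\chi\leq2\Grad_{\theta\eps}\psi+8\theta A\leq2\Grad_\eps\varphi+24\theta A.
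\]
Finally, by \eqref{eq:poincare},
\[
\Var_\delta\varphi\leq\Var_{L_1}\chi+8\theta A\leq2C\Grad_\eps\varphi+(24C+8)\theta A.\qedhere
\]
\end{proof}

The error term is absorbed by adding up many scales. Put $\eps_0=1$, and let $\eps_{j+1}$ be the number $\delta$ that Lemma \ref{lem:scales} assigns to $\eps_j$. For $J\geq1$ consider the equivalent norm
\[
N_J(h)=\sum_{j=0}^{J-1}[h]_{\eps_j}
\]
on $L_1$, and let $Y_J$ be $L_\infty$ with the dual norm. The definition, \eqref{eq:move} and $\sum_j\eps_j\leq2$ give
\begin{equation}\label{eq:YJ}
\|f\|_{Y_J}\leq1/J\quad(f\in B_{\eps_J}),\qquad
\|s^{-1}f-f\|_\infty\leq2\|f\|_{Y_J}\quad(f\in Y_J,\ s\in S).
\end{equation}

\begin{prop}\label{prop:upper}
Every $Y_J$ has flows with constant $8C$.
\end{prop}

\begin{proof}
Let $\varphi:V_n\to L_1$. Since $\frac12\|h\|_1\leq[h]_{\eps_0}\leq\|h\|_1$, \eqref{eq:poincare} gives $\Var_{\eps_0}\varphi\leq2C\Grad_{\eps_0}\varphi$. Adding the inequalities of Lemma \ref{lem:scales} for $\eps=\eps_0,\dots,\eps_{J-2}$ yields
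\[
\Var_{N_J}\varphi\leq4C\Grad_{N_J}\varphi+\tfrac12\Var_{N_J}\varphi.
\]
So $\Var_{N_J}\varphi\leq8C\Grad_{N_J}\varphi$. If $f:V_n\to Y_J$ has mean zero and takes values in the unit ball, it follows that
\[
\Big|\sum_v\langle f(v),\varphi(v)\rangle\Big|\leq|V_n|\Var_{N_J}\varphi\leq8C\sum_{v,s}N_J(\nabla\varphi(v,s)).
\]
Thus $\nabla\varphi\mapsto\sum_v\langle f(v),\varphi(v)\rangle$ is a functional of norm at most $8C$ on a subspace of $\ell_1(V_n\times S;(L_1,N_J))$. Any Hahn--Banach extension is the required flow.
\end{proof}

\subsection{Compact flows}

\begin{prop}\label{prop:lower}
For each $J$ there is a finite rank operator $\tau_J:K\to Y_J$, with range in $\mathscr C$ and $\|\tau_J\|\leq2C$, all of whose compact extensions $P\to Y_J$ have norm at least $J/8$.
\end{prop}

\begin{proof}
We first approximate the Bernoulli shift by the sets $V_n$, using random colourings as in Ab\'ert--Weiss \cite{AW}. Choose independent fair signs $c_n(v)$ for $v\in V_n$, and define $\xi_n:V_n\to\Omega$ by $\xi_n(v)_g=c_n(g^{-1}v)$. Then $\xi_n(\gamma v)=\gamma\xi_n(v)$. Suppose $h$ depends on the coordinates in a finite set $H$. For large $n$ the variable $\avg_vh(\xi_n(v))$ has mean $\int h$ and variance at most $\|h\|_\infty^2|H|^2/|V_n|$. These variances are summable and $\mathscr C$ has countable dimension. So we can fix the signs in such a way that
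\begin{equation}\label{eq:equi}
\lim_n\avg_{v\in V_n}h(\xi_n(v))=\int h\,dm\qquad(h\in\mathscr C).
\end{equation}

Choose a finite $H_0\subset G$ so large that $2^{-|H_0|}\,|\{\gamma:|\gamma|<1/\eps_J\}|\leq\frac12$. For $x\in\Omega$ let $U_x$ be the set of points that agree with $x$ on $H_0$, and define
\[
b_x(y)=\max_{\gamma\in G}\,(1-\eps_J|\gamma|)^+\,1_{U_x}(\gamma y).
\]
There are only finitely many functions $b_x$. They belong to $\mathscr C\cap B_{\eps_J}$ and satisfy $b_x(x)=1$ and $\int b_x\leq\frac12$. Let $\tau_J$ be the operator associated with
\[
f_n(v)=J\Big(b_{\xi_n(v)}-\avg_{v'\in V_n}b_{\xi_n(v')}\Big).
\]
It has finite rank, and $\|\tau_J\|\leq2C$ by \eqref{eq:YJ}. By \eqref{eq:equi},
\begin{equation}\label{eq:trace}
\liminf_n\avg_{v\in V_n}f_n(v)(\xi_n(v))\geq J/2.
\end{equation}

Suppose that $\tau_J$ has a compact extension of norm $\lambda$. Then $f_n=\dv w_n$, where all the values $w_n(v,s)$ lie in one compact set $W$ contained in the ball of radius $\lambda$ of $Y_J$. For finite $H\subset G$ let $E_H$ be the conditional expectation onto the coordinates in $H$, and put
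\[
\omega_H=\max_{s\in S}\sup_{y\in W}|s^{-1}E_Hy-E_Hs^{-1}y|\in\mathscr C.
\]
If $y_1,\dots,y_k$ is an $r$-net of $W$ in $L_\infty$, then $\omega_H\leq2r+\sum_{s,i}|s^{-1}E_Hy_i-E_Hs^{-1}y_i|$. Martingale convergence therefore gives $\int\omega_H\to0$ as $H$ increases to $G$. Also, by \eqref{eq:YJ},
\[
|s^{-1}E_Hy-E_Hy|\leq2\lambda+\omega_H\quad\text{everywhere on }\Omega\qquad(y\in W,\ s\in S).
\]

Take $H$ so large that $E_H$ fixes every $b_x$. Apply $E_H$ to the equation $f_n(v)=\dv w_n(v)$, evaluate at $\xi_n(v)$ and average. As $\xi_n$ is equivariant,
\begin{align*}
\avg_vf_n(v)(\xi_n(v))&=\sum_{s\in S}\avg_v\big(s^{-1}E_Hw_n(v,s)-E_Hw_n(v,s)\big)(\xi_n(v))\\
&\leq4\lambda+2\avg_v\omega_H(\xi_n(v)).
\end{align*}
By \eqref{eq:equi} and \eqref{eq:trace}, $J/2\leq4\lambda+2\int\omega_H$. Letting $H$ increase to $G$ gives $\lambda\geq J/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
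The dual space $Y=(\bigoplus_JY_J)_{\ell_\infty}$ has flows with constant $8C$, so $\Ext(X,Y)=0$. We have already seen that the higher groups vanish. The operator
\[
\tau=(J^{-1/2}\tau_J)_{J\geq1}:K\to Y
\]
is a norm limit of finite rank operators. By Proposition \ref{prop:lower}, a compact extension of $\tau$ would have norm at least $J^{1/2}/8$ for every $J$. Hence $\Ext_\fK(X,Y)\neq0$.

For the separable example fix $J$. Build countable $\mathbb Q$-subalgebras $D_0\subset D_1\subset\cdots$ of $L_\infty$ as follows. Let $D_0$ consist of the rational-valued members of $\mathscr C$. For every $n$ and every mean zero $f:V_n\to D_k$, put into $D_{k+1}$ the values of one flow given by Proposition \ref{prop:upper}. Let $A_J$ be the closure of $\bigcup_kD_k$ in $Y_J$.

The functions $f$ just considered are dense among the mean zero functions $V_n\to A_J$. So successive approximation shows that $A_J$ has flows with constant $9C$. As a closed separable unital subalgebra of $L_\infty$, the space $A_J$ is isomorphic to a space of continuous functions, and so has the approximation property. Therefore $Y_0=(\bigoplus_JA_J)_{c_0}$ is separable, has the approximation property and satisfies $\Ext(X,Y_0)=0$. Finally, $\tau$ takes values in $Y_0$ and has no compact extension.
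\end{proof}

\section{Extensions of $c_0$ by $\ell_1$}

Problems 1 and 2 of \cite{CCST} ask for spaces such that the natural map $\Ext_\fK\to\Ext$ is nonzero and, respectively, injective or surjective. Since $\Ext(c_0,\ell_1)\neq0$ by \cite[Proposition 5.2.20]{CC}, the following result answers both.

\begin{thm}\label{thm:c0}
The natural map $\Ext_\fK(c_0,\ell_1)\to\Ext(c_0,\ell_1)$ is bijective.
\end{thm}

We use a presentation adapted to the coordinates. Let $D$ be the set of finitely supported sequences with values in $\{-1,0,1\}$. Let $P=\ell_1(D)$, define $q:P\to c_0$ by $qe_x=x$, and let $K=\ker q$. The contractions $\nu e_x=e_{-x}$ and $r_Ae_x=e_{1_Ax}$, for $A\subset\mathbb N$, leave $K$ invariant. Put $P_A=r_AP$ and $K_A=K\cap P_A$. Let $R_A$ be the coordinate projection of $\ell_1$ onto $\ell_1(A)$.

\begin{lem}\label{lem:bad}
Let $T:K\to\ell_1$ be a contraction with $T\nu=-T$. Call a finite set $A\subset\mathbb N$ \emph{bad} if $\|R_AT|_{K_A}-U|_{K_A}\|>\frac12$ for every $U:P_A\to\ell_1(A)$ with $\|U\|\leq3$. Then no two bad sets are disjoint.
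\end{lem}

\begin{proof}
Let $(u_j)$ be the basis of $c_0$ and put $F(x)=T\big(e_x-\frac12\sum_jx_j(e_{u_j}-e_{-u_j})\big)$ for $x\in D$. Then $F$ is odd, and $Tk=\sum_xk(x)F(x)$ for finitely supported $k\in K$.

We claim that for each bad set $A$ there is a finitely valued random pair $(x,y)$, with $x\in D$, $\|y\|_\infty\leq1$ and both supported in $A$, such that
\begin{equation}\label{eq:witness}
\E y=0,\qquad\E[x\mid y]=0,\qquad\E\langle F(x),y\rangle>\tfrac12+3\,\E\big\|\E[y\mid x]\big\|_\infty.
\end{equation}
By separation there is a norm one functional $\beta$ on the finite-dimensional space $\fL(K_A,\ell_1(A))$ with
\[
\beta(R_AT|_{K_A})>\tfrac12+3\sup_{\|U\|\leq1}\beta(U|_{K_A}).
\]
It is a convex combination of tensors $k\otimes y$, with $k$ and $y$ in the unit balls of $K_A$ and $\ell_\infty(A)$. Replacing each $k$ by $\frac12(k-\nu k)$ preserves the left-hand side and does not increase the supremum. So we may assume $\nu k=-k$. Then $\mu=2k^++(1-\|k\|)e_0$ is a probability with barycentre zero, and $k=\frac12(\mu-\nu\mu)$.

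Draw $(k,y)$ according to the convex weights, then draw $x$ according to $\mu$, and multiply the pair $(x,y)$ by an independent fair sign. The first two conditions in \eqref{eq:witness} hold. We have $\beta(R_AT|_{K_A})=\E\langle F(x),y\rangle$, and $\beta(U|_{K_A})=\E\langle Ue_x,y\rangle$ whenever $U\nu=-U$. Since $\E[y\mid x]$ is an odd function of $x$, we can choose such a contraction $U$ with $Ue_x$ norming $\E[y\mid x]$. This proves the claim.

Suppose now that two bad sets are disjoint, and take independent pairs $(x,y)$ and $(x',y')$ for them. The law of $x+x'$ given $(y,y')$ is an element of the unit ball of $K$, and $\|y+y'\|_\infty\leq1$. Hence $\E\langle F(x+x'),y+y'\rangle\leq1$. On the other hand $\Delta=F(x+x')-F(x)-F(x')$ has norm at most $3$. By independence and \eqref{eq:witness},
\[
\E\langle F(x+x'),y\rangle=\E\langle F(x),y\rangle+\E\langle\Delta,\E[y\mid x]\rangle>\tfrac12 .
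\]
The same holds with $y'$ in place of $y$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:c0}]
\emph{Surjectivity.} Let $T_0:K\to\ell_1$ be a contraction. As $\frac12(1+\nu)$ maps $P$ into $K$, the operator $T=\frac12T_0(1-\nu)|_K$ differs from $T_0$ by the restriction of a contraction defined on $P$. By Lemma \ref{lem:bad} applied to $T$, there is a cofinite set $B\subset\mathbb N$ with no bad subset. For each finite $A\subset B$ choose $U_A$ witnessing that $A$ is not bad. Let $U:P\to\ell_1$ be a pointwise weak* cluster point of the operators $U_Ar_A$ as $A$ increases to $B$. Then $\|U\|\leq3$ and $\|R_BTr_B|_K-U|_K\|\leq\frac12$. On $K$ we have
\[
T=T(1-r_B-r_{B^c})+\big(Tr_{B^c}+R_{B^c}Tr_B\big)+R_BTr_B.
\]
The first term is defined on $P$, with norm at most $3$, because $1-r_B-r_{B^c}$ maps $P$ into $K$. The second has finite rank and norm at most $2$. Altogether
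\[
T_0=U_0|_K+\tau_0+T_1,\qquad\|U_0\|\leq7,\quad\|\tau_0\|\leq2,\quad\|T_1\|\leq\tfrac12,
\]
with $U_0\in\fL(P,\ell_1)$ and $\tau_0$ of finite rank. Iterating and summing the two geometric series, we write $T_0$ as an extensible operator plus a compact one.

\emph{Injectivity.} It suffices to show that $T:P\to\ell_1$ is compact whenever $T|_K$ is. Otherwise there are disjointly supported $y_i$ in the unit ball of $c_0$ with $\inf_i\|T^*y_i\|>0$. Compactness of $T|_K$ gives $\operatorname{dist}(T^*y_i,K^\perp)\to0$. After passing to a subsequence, there are $z_i\in K^\perp$ with $\sum_i\|T^*y_i-z_i\|<\infty$. Then $\sum_iz_i$ is weakly unconditionally Cauchy and does not converge. This is impossible in $K^\perp\cong\ell_1$.
\end{proof}

Problem 3 of \cite{CCST}, on the existence of singular extensions of $c_0$ by $\ell_1$, thus has a negative answer. The deduction is a case of \cite[Proposition 4.5]{CCST}.

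\begin{cor}
In an exact sequence $0\to\ell_1\to Z\to c_0\to0$ of Banach spaces, the quotient map is never strictly singular.
\end{cor}

\begin{proof}
By Theorem \ref{thm:c0}, the sequence is the pullback of an injective presentation $0\to\ell_1\to I\to Q\to0$ along a compact operator $\sigma:c_0\to Q$. Since $\|\sigma u_j\|\to0$, the operator $\sigma$ is nuclear on the closed span of some subsequence of $(u_j)$. On that subspace it lifts to $I$, so the sequence splits there.
\end{proof}

\section{Remarks and an open problem}

\subsection*{Duality}
Problem 4 of \cite{CCST} asks whether the map $\Ext_\fK(X,Y)\to\Ext_\fK(Y^*,X^*)$ given by taking adjoints is always injective, or always surjective. It is neither. Transposition identifies $\fK(Y^*,K^*)$ with $\fK(K,Y^{**})$, and likewise for $P$. This turns the map into the map $\Ext_\fK(X,Y)\to\Ext_\fK(X,Y^{**})$ induced by the inclusion $Y\to Y^{**}$.

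It is not onto for $(X,Y)=(c_0,\ell_1)$. Indeed $\ell_1^{**}=\ell_1\oplus L$, where $L$ is an infinite-dimensional $L_1$-space. So $L$ contains a complemented copy of $\ell_1$, and $\Ext_\fK(c_0,L)\neq0$.

To see that it need not be injective, let $\sigma:X\to E$ be a compact operator into a separable space that is not a norm limit of finite rank operators. Let $(E_k)$ be an increasing sequence of finite-dimensional subspaces with dense union in $E$. Put $Z=(\bigoplus E_k)_{\ell_1}$ and let $Y$ be the kernel of the sum map $Z\to E$. As $Z$ has the approximation property, $\sigma$ has no compact lifting to $Z$. By the homology sequence \cite[Proposition 3.2]{CCST}, it defines a nonzero element in the kernel of $\Ext_\fK(X,Y)\to\Ext_\fK(X,Z)$. The adjoint of $0\to Y\to Z\to E\to0$ splits, by a result of Johnson \cite{Joh}. So $Y\to Y^{**}$ factors through $Z$, and our element is sent to zero.

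\subsection*{The converse implication}
Theorem \ref{thm:main} settles the question for (A). For (B) we have weakened the hypotheses, but we have neither removed them nor shown that they are needed.

\begin{prob}
Let $Y$ be an ultrasummand with $\Ext_\fK(X,Y)=0$. Must $\Ext(X,Y)$ be zero?
\end{prob}

By Theorem \ref{thm:positive} and Proposition \ref{prop:cap}, a counterexample with $Y$ reflexive would have $\Ext^2_\fK(X,Y)\neq0$, and $X$ would fail the compact approximation property.

\end{document}
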